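\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\ind}{\operatorname{ind}_{L}}
\newcommand{\Ind}{\operatorname{Ind}_{L}}
\newcommand{\AEx}{\operatorname{AE}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bd}{\operatorname{Bd}}
\numberwithin{equation}{section}

\begin{document}

\title[Axioms for extraordinary dimension]
{An elementary proof of the axiomatic characterization of extraordinary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chigogidze's axiomatic characterization of the
extraordinary dimension $\dim_{L}$. It uses only general topology and the
textbook extension properties of complexes. The same argument characterizes
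$\dim_{L}$ by mappings into cubes. In an independent appendix we prove, with
the same means, the characterization by partitions and the equality
$\dim_{L}=\ind=\Ind$ for separable metrizable spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $L$ be a non-empty countable simplicial complex. One writes
$L\in\AEx(X)$ if all maps from closed subsets of $X$ to $L$ extend over $X$.
\v{S}\v{c}epin's extraordinary dimension \cite{scepin} is
\[ \dim_{L}X=\min\{n\geq 0\colon \Sigma^{n}L\in\AEx(X)\}, \]
where $\Sigma$ stands for suspension. For $L=S^{0}$ and $X\neq\emptyset$ this
is the covering dimension. Let $\mathcal K_{L}$ be the class of metrizable
compacta $X$ with $\dim_{L}X<\infty$. Our subject is the following theorem of
Chigogidze \cite[Theorem 5.3]{chi}.

\medskip
{\bf Axiomatic characterization (Theorem \ref{T:axioms}).}
{\em Exactly one function $d$ on $\mathcal K_{L}$ has the four properties
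below, and this function is $\dim_{L}$.
\begin{description}
\item[(C1) Normalization] The values of $d$ are non-negative integers, and
$d(X)=0$ is equivalent to $L\in\AEx(X)$.
\item[(C2) Monotonicity] $d(A)\leq d(X)$ for all closed $A\subseteq X$.
\item[(C3) Poincar\'e's axiom] Every $X$ with $d(X)>0$ is separated by some
closed set $C$ with $d(C)<d(X)$.
\item[(C4) Hurewicz's axiom] $d(X)\leq n$ whenever $X$ has a map to the cube
$I^{n}$ such that $d$ vanishes on all non-empty fibers.
\end{description}}
\medskip

The proof in \cite{chi} rests on several substantial theorems. To get
$d\leq\dim_{L}$ one needs a map $X\to I^{n}$, $n=\dim_{L}X$, with
$L\in\AEx(F)$ for each fiber $F$. It is obtained there from the generalized
Eilenberg--Borsuk theorem \cite{dra2,DD}, the theory of the inductive
dimensions $\ind$ and $\Ind$, a decomposition theorem, Olszewski's completion
theorem \cite{ols} and Hurewicz's theorem on finite-to-one maps. The opposite
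inequality uses Dranishnikov's theorem \cite{dra1} that $K\in\AEx(X)$ implies
$\Sigma K\in\AEx(X\times I)$. That $\dim_{L}$ satisfies (C4) is a case of the
Hurewicz-type theorem of \cite{CV1}. Another route to mappings into cubes is
due to Levin and Lewis \cite[Theorem 1.8]{LL}. It relies on Dranishnikov's
splitting theorem for joins, on finite-to-one maps and again on the theorem
about $X\times I$. The later generalizations in \cite{CV2} and \cite{KKTV}
take, respectively, the Levin--Lewis theorem and the property of $X\times I$
as input.

None of these results is used here, and neither is any fact about covering
dimension. The proof has three steps.
\begin{enumerate}
\item The map to $I^{n}$ is built directly from the definition of $\dim_{L}$.
We surround the domain of a partial map to $L$ by $n+1$ shells and use a
different cubical grid on each shell (Lemma \ref{L:grids}). Baire's theorem
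does the rest.
\item An explicit contraction in the suspension (Lemma \ref{L:glue}) takes the
place of the theorem about $X\times I$.
\item The axioms are never checked for $\dim_{L}$ itself. They are nearly
obvious for an auxiliary function defined by mappings into cubes, and the
uniqueness argument identifies this function with $\dim_{L}$.
\end{enumerate}

These steps are the contribution of this note. The devices around them are
known. Maps into a join are read as pairs of maps, as in
\cite{dra2,dydak}. Systems of shifted grids are classical
\cite{kol,ost}. The open sets $G(u)$ and the Baire argument of
Proposition \ref{P:cubes} appear in \cite[Section 3]{CV2}, where density is
deduced from \cite{LL}. The minimal set in Proposition \ref{P:lower} comes
from the classical construction of Cantor manifolds \cite[Chapter VI]{HW},
which \cite{chi} also follows.

The characterization by mappings into cubes \cite[Theorem 4.9]{chi} comes as a
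by-product (Corollary \ref{C:cubes}). Two further principal results of
\cite{chi}, the partition theorem and the equality $\dim_{L}=\ind=\Ind$, are
not needed for our argument. They receive self-contained proofs in the
Appendix.

\section{Preliminaries}\label{S:pre}

Spaces are separable and metrizable, maps are continuous, $I=[0,1]$, and
$I^{0}$ is a point. We use the maximum norm $|\cdot|$ on $\mathbb R^{n}$.
A closed set {\em separates} $X$ if its complement is disconnected.

The letters $K$ and $L$ denote non-empty countable simplicial complexes, not
necessarily locally finite. They carry the metric topology, so a function into
a complex is continuous exactly when its barycentric coordinates are. Such a
complex is a separable ANR, and we need only the following standard
consequences.

\begin{thm}[see \cite{hu}]\label{T:anr}
Let $A$ be a closed subset of a space $X$.
\begin{itemize}
\item[(a)] Every map $A\to K$ extends over a neighbourhood of $A$.
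\item[(b)] If a map $A\to K$ extends to a map $\varphi\colon X\to K$, then each
homotopy of the former extends to a homotopy of $\varphi$. In particular,
extendability depends only on the homotopy class.
\item[(c)] If $A$ is compact, the homotopy classes are open in the separable
space $C(A,K)$, so there are only countably many of them.
\end{itemize}
\end{thm}

Statement (b) also holds for the weak topology, which has the same homotopy
type as the metric one. Hence the choice of topology does not affect
$\dim_{L}$. Clearly the relation $K\in\AEx(X)$ passes to closed subsets of $X$.

Let $u\colon A\to K$ be a map of a closed set $A\subseteq X$. We call a set
$F\subseteq X$ {\em $u$-good} if $u$ extends over $A\cup F$. Subsets of
$u$-good sets are $u$-good. By Theorem \ref{T:anr}(a), a closed $u$-good set
has a $u$-good neighbourhood.

Finally we fix coordinates in suspensions. For any closed cube
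$Q\subseteq\mathbb R^{n}$, $n\geq1$, we may identify $\Sigma^{n}K$ with the
join $\partial Q*K$. If $c$ is the center of $Q$, we write the point
$sz+(1-s)k$ of the join as $[y,k]$, where $y=c+s(z-c)\in Q$. The entry $k$ is
forgotten precisely when $y\in\partial Q$. Thus {\em a map $X\to\Sigma^{n}K$ is
the same thing as a pair $[h,u]$ of maps}
\[ h\colon X\to Q,\qquad u\colon h^{-1}(\Int Q)\to K . \]
If $u$ is defined on a larger set, its other values are ignored.

\section{Mappings into cubes}\label{S:cubes}

Throughout this section $X$ is a compactum, $n\geq1$ and
$\Sigma^{n}L\in\AEx(X)$.

\begin{lem}\label{L:grids}
Let $u\colon A\to L$ be a map of a closed set $A\subseteq X$. The set $G(u)$ of
maps $X\to I^{n}$ all of whose fibers are $u$-good is open and dense in
$C(X,I^{n})$.
\end{lem}

\begin{proof}
{\em Openness.} Suppose that $f_{k}\to f\in G(u)$ and that no
$f_{k}^{-1}(y_{k})$ is $u$-good. We may assume $y_{k}\to y$. By compactness, a
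$u$-good neighbourhood of $f^{-1}(y)$ contains $f_{k}^{-1}(y_{k})$ for large
$k$, a contradiction.

{\em Density.} It suffices to approximate a map $f\colon X\to(0,1)^{n}$. Let
$\varepsilon>0$ be less than the distance from $f(X)$ to $\partial I^{n}$.
Extend $u$ over an open set $W\supseteq A$, and take $t\colon X\to[0,n+1]$ with
$t=0$ on $A$ and $t=n+1$ outside $W$. For $i=0,\dots,n$ put
\[ S_{i}=\{i\leq t\leq i+1\},\qquad T_{i}=\{t\leq i\}\cup\{t\geq i+1\}. \]
Let $u_{i}\colon T_{i}\to L$ be the extended map $u$ on $\{t\leq i\}$ and a
constant on $\{t\geq i+1\}$. Then $u_{i}|A=u$, $X=S_{i}\cup T_{i}$, and
$S_{j}\subseteq T_{i}$ for $j\neq i$.

The {\em $i$-th grid} is the tiling of $\mathbb R^{n}$ by closed cubes of side
$\varepsilon$ whose vertices have all coordinates in
$\varepsilon\big(\mathbb Z+\frac{i}{n+1}\big)$. Each of the $n$ coordinates of a
point belongs to at most one of these $n+1$ progressions. Therefore
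\begin{equation}\label{E:grid}
\text{every point of $\mathbb R^{n}$ is interior to a cube of some grid.}
\end{equation}

For each $i$ and each cube $Q$ of the $i$-th grid consider the closed sets
\[ P_{Q}=S_{i}\cap f^{-1}(Q),\qquad
   R_{Q}=P_{Q}\cap\big(T_{i}\cup f^{-1}(\partial Q)\big). \]
The pair $[f,u_{i}]$ is a map $R_{Q}\to\partial Q*L=\Sigma^{n}L$. Extend it to
a map $[g_{Q},w_{Q}]$ on $P_{Q}$. The non-empty sets $P_{Q}$ form a finite
closed cover of $X$. For $Q'\neq Q$, in the same grid or not, we have
$P_{Q}\cap P_{Q'}\subseteq R_{Q}$, and $g_{Q}=f$ on $R_{Q}$. So the maps
$g_{Q}$ combine into one map $g$ on $X$. Both $f$ and $g$ send $P_{Q}$ into
$Q$, whence $|g-f|\leq\varepsilon$ and $g(X)\subseteq I^{n}$.

Let $F=g^{-1}(y)$. By \eqref{E:grid} there are an index $i$ and a cube $Q$ of
the $i$-th grid with $y\in\Int Q$. The other cubes of that grid miss $y$, so
$F\cap S_{i}\subseteq P_{Q}$. Hence $w_{Q}$ is defined on $F\cap S_{i}$, and it
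agrees with $u_{i}$ on $F\cap S_{i}\cap T_{i}$. Together these two maps extend
$u$ over $T_{i}\cup(F\cap S_{i})\supseteq A\cup F$. Thus $g\in G(u)$.
\end{proof}

\begin{pro}\label{P:cubes}
The maps $f\colon X\to I^{n}$ such that $L\in\AEx(f^{-1}(y))$ for all $y$ form
a dense $G_{\delta}$-set in $C(X,I^{n})$.
\end{pro}

\begin{proof}
Fix a countable base of $X$ closed under finite unions. On the closure of each
member choose one map to $L$ from every homotopy class. This gives countably
many maps $u_{j}\colon A_{j}\to L$. By Lemma \ref{L:grids} and Baire's theorem
it is enough to show that a closed set $F$ satisfies $L\in\AEx(F)$ if and only
if it is $u_{j}$-good for all $j$.

Necessity is clear. For sufficiency, let $v\colon B\to L$ be a map of a closed
set $B\subseteq F$. It extends over a neighbourhood of $B$ in $X$, hence over
the closure of a basic set containing $B$. So $v\simeq u_{j}|B$ for some $j$
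with $B\subseteq A_{j}$. As $u_{j}|B$ extends over $F$, so does $v$.
\end{proof}

\section{Axiomatic characterization of $\dim_{L}$}\label{S:axioms}

\begin{lem}\label{L:glue}
Let $A,Y_{1},Y_{2}$ be closed in $X$, and let $K\in\AEx(Y_{1}\cap Y_{2})$. If
$Y_{1}$ and $Y_{2}$ are $\varphi$-good for a map $\varphi\colon A\to\Sigma K$,
then so is $Y_{1}\cup Y_{2}$.
\end{lem}

\begin{proof}
Use the cube $Q=[-1,1]$. Let $N\in\Sigma K$ be the pole with first coordinate
$1$, and let $r\colon\mathbb R\to Q$ be the nearest point retraction. We first
note that {\em if $K\in\AEx(Z)$, then every map $[h,u]\colon Z\to\Sigma K$
contracts to $N$ by a homotopy that is stationary on the preimage of $N$.}
Indeed, extend $u|\{|h|\leq\frac12\}$ to a map $v\colon Z\to K$. Then
$[r(2h),u]=[r(2h),v]$, and the required homotopy is
\[ [r(h+sh),u]\quad\text{followed by}\quad[r(2h+3s),v],\qquad 0\leq s\leq1 . \]

Put $C=Y_{1}\cap Y_{2}$. By this remark for $Z=A\cap C$ and by
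Theorem \ref{T:anr}(b), we may assume that $\varphi=N$ on $A\cap C$. Let
$\psi\colon A\cup C\to\Sigma K$ equal $\varphi$ on $A$ and $N$ on $C$. If
$\varphi_{i}$ extends $\varphi$ over $A\cup Y_{i}$, the remark for $Z=C$ gives
$\varphi_{i}|(A\cup C)\simeq\psi$. Hence $\psi$ extends over each of the closed
sets $A\cup Y_{1}$ and $A\cup Y_{2}$. Their intersection is $A\cup C$, so the
two extensions fit together.
\end{proof}

\begin{pro}\label{P:lower}
Let $d$ satisfy {\rm(C1)--(C3)} on a class of compacta that contains all closed
subsets of its members. Then $d(X)\leq n$ implies $\Sigma^{n}L\in\AEx(X)$.
\end{pro}

\begin{proof}
We use induction on $n$. The case $n=0$ is (C1). Let $n\geq1$, and suppose that
some map $\varphi\colon A\to\Sigma^{n}L$ of a closed set does not extend over
$X$. Every neighbourhood of the intersection of a chain of compacta contains a
member of the chain. So the intersection of a chain of closed sets that are not
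$\varphi$-good is not $\varphi$-good. By Zorn's lemma there is a minimal closed
set $Y\subseteq X$ that is not $\varphi$-good. Clearly $Y$ has at least two
points, and $d(Y)\leq n$ by (C2).

There are disjoint non-empty open subsets $U_{1},U_{2}$ of $Y$ such that
$C=Y\setminus(U_{1}\cup U_{2})$ satisfies $d(C)\leq n-1$. If $d(Y)>0$, this is
(C3). If $d(Y)=0$, any two such subsets will do, by (C2). The inductive
hypothesis gives $\Sigma^{n-1}L\in\AEx(C)$. The sets $Y\setminus U_{1}$ and
$Y\setminus U_{2}$ meet in $C$ and are $\varphi$-good by minimality. By
Lemma \ref{L:glue} their union $Y$ is $\varphi$-good, a contradiction.
\end{proof}

\begin{thm}\label{T:axioms}
A function $d$ on $\mathcal K_{L}$ satisfies {\rm(C1)--(C4)} if and only if
$d=\dim_{L}$.
\end{thm}

\begin{proof}
For a compactum $X$ let $\delta(X)$ be the least $n\geq0$ for which there is a
map $X\to I^{n}$ with $L\in\AEx(F)$ for each fiber $F$, and let
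$\delta(X)=\infty$ if there is none. We have $\delta(X)\leq\dim_{L}X$: this is
trivial if $\dim_{L}X$ is $0$ or $\infty$, and otherwise follows from
Proposition \ref{P:cubes}.

Let $d$ satisfy the axioms. Proposition \ref{P:lower} gives $\dim_{L}\leq d$,
while (C1) and (C4) give $d\leq\delta$. Hence, on $\mathcal K_{L}$,
\begin{equation}\label{E:chain}
\dim_{L}\leq d\leq\delta\leq\dim_{L},
\end{equation}
and so $d=\dim_{L}$.

Next, $\delta$ satisfies the axioms wherever it is finite. Axioms (C1), (C2)
and (C4) are immediate from its definition. For (C3), let
$f=(f_{1},\dots,f_{n})$ witness $\delta(X)=n>0$. By minimality of $n$ the
function $f_{n}$ is not constant. If $\min f_{n}<c<\max f_{n}$, then
$C=f_{n}^{-1}(c)$ separates $X$, and the map $(f_{1},\dots,f_{n-1})|C$ shows
that $\delta(C)\leq n-1$. So \eqref{E:chain} applies to $d=\delta$. Thus
$\dim_{L}=\delta$ on $\mathcal K_{L}$, and $\dim_{L}$ satisfies the axioms.
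\end{proof}

\begin{cor}\label{C:cubes}
Let $X$ be a compactum, $n\geq1$, and let $G$ be the set of maps $X\to I^{n}$
with $L\in\AEx(F)$ for each fiber $F$. The following are equivalent:
\begin{itemize}
\item[(i)] $\dim_{L}X\leq n$;
\item[(ii)] $G$ is a dense $G_{\delta}$-set in $C(X,I^{n})$;
\item[(iii)] $G\neq\emptyset$.
\end{itemize}
\end{cor}

\begin{proof}
Each condition implies $\delta(X)\leq n$. By Proposition \ref{P:lower}, applied
on the class where $\delta$ is finite, this gives $\Sigma^{n}L\in\AEx(X)$. The
last relation implies (i) by definition, and (ii) and (iii) by
Proposition \ref{P:cubes}.
\end{proof}

\section{Appendix: Partitions and inductive dimensions}\label{S:app}

This section depends only on Section \ref{S:pre}, and $X$ is any separable
metrizable space. A {\em partition} between disjoint closed sets $A$ and $B$ is
a set $X\setminus(U\cup V)$, where $U\supseteq A$ and $V\supseteq B$ are
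disjoint open sets. Equivalently, it is the zero set of a map $X\to[-1,1]$
equal to $-1$ on $A$ and to $1$ on $B$.

The first lemma is a special case of the generalized Eilenberg--Borsuk theorem
\cite{dra2,DD}. The idea of solving countably many extension problems in turn
goes back to \cite{dra2} and, for non-compact spaces, to \cite{ols}.

\begin{lem}\label{L:cut}
If $\Sigma K\in\AEx(X)$, then between any disjoint closed sets $A,B\subseteq X$
there is a partition $C$ with $K\in\AEx(C)$.
\end{lem}

\begin{proof}
Fix a countable set $\Lambda$ of maps $X\to I$ such that, for each point $x$
and each neighbourhood $O$ of $x$, some $\lambda\in\Lambda$ equals $1$ near $x$
and $0$ outside $O$. A {\em word} is a finite sequence
$\sigma=((\lambda_{1},e_{1}),\dots,(\lambda_{m},e_{m}))$, where
$\lambda_{i}\in\Lambda$ and $e_{i}$ is a vertex of $K$. On the closed set
$D_{\sigma}=\bigcup_{i}\lambda_{i}^{-1}(1)$ define
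\[ p_{\sigma}=\sum_{i=1}^{m}(1-\lambda_{1})\cdots(1-\lambda_{i-1})\,
   \lambda_{i}\,e_{i}. \]
This is a formal convex combination of vertices, and the set
$E_{\sigma}=\{x\in D_{\sigma}\colon p_{\sigma}(x)\in K\}$ is closed. Let
$\sigma'$ be $\sigma$ without its last term. Then $p_{\sigma}=p_{\sigma'}$ on
$D_{\sigma'}$, so $E_{\sigma}\cap D_{\sigma'}=E_{\sigma'}$.

List all words as $\sigma_{0}=\emptyset,\sigma_{1},\sigma_{2},\dots$, each after
its proper initial segments. We construct increasing sequences of open sets
$U_{j}\supseteq A$ and $V_{j}\supseteq B$ with
$\Cl U_{j}\cap\Cl V_{j}=\emptyset$, and maps $w_{\sigma_{j}}$ from
$C_{j}=X\setminus(U_{j}\cup V_{j})$ to $K$, so that for $\sigma=\sigma_{j}$,
$j\geq1$,
\begin{equation}\label{E:words}
w_{\sigma}=p_{\sigma}\ \text{ on } C_{j}\cap E_{\sigma},\qquad
w_{\sigma}=w_{\sigma'}\ \text{ on } C_{j}\cap D_{\sigma'} .
\end{equation}
Start with any such $U_{0},V_{0}$ and a constant map $w_{\emptyset}$. At step
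$j$ the maps $p_{\sigma}$ and $w_{\sigma'}$ agree on $C_{j-1}\cap E_{\sigma'}$.
Hence they define a map $u$ on the closed set
$F=C_{j-1}\cap(E_{\sigma}\cup D_{\sigma'})$. Take $h\colon X\to[-1,1]$ equal to
$-1$ on $\Cl U_{j-1}$ and to $1$ on $\Cl V_{j-1}$. Extend $[h,u]$ from
$F\cup\Cl U_{j-1}\cup\Cl V_{j-1}$ to a map $[g,w]\colon X\to\Sigma K$. Then
$U_{j}=\{g<-\frac12\}$, $V_{j}=\{g>\frac12\}$ and $w_{\sigma}=w|C_{j}$ are as
required.

The set $C=\bigcap_{j}C_{j}$ is a partition between $A$ and $B$. Let
$\varphi\colon Z\to K$ be a map of a closed set $Z\subseteq C$. By the
Lindel\"of property there is a sequence $(\lambda_{i},e_{i})_{i\geq1}$ such that
the interiors of the sets $\lambda_{i}^{-1}(1)$ cover $X$ and $\varphi$ sends
$Z\cap\{\lambda_{i}>0\}$ into the open star of $e_{i}$. Let $\sigma$ run over
the finite initial segments of this sequence. By \eqref{E:words} the maps
$w_{\sigma}|(C\cap D_{\sigma})$ combine into a map $\psi\colon C\to K$. For
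$x\in Z\cap D_{\sigma}$ the point $p_{\sigma}(x)$ lies in the smallest simplex
containing $\varphi(x)$, so $x\in E_{\sigma}$ and $\psi(x)=p_{\sigma}(x)$. Thus
$\varphi$ is linearly homotopic to $\psi|Z$ and therefore extends over $C$.
\end{proof}

The next proof is a condensed form of the argument for (b)$\Rightarrow$(a) in
\cite[Theorem 4.1]{chi}.

\begin{lem}\label{L:extend}
Let $n\geq1$. Suppose that any $n$ pairs of disjoint closed subsets of $X$
admit partitions $C_{1},\dots,C_{n}$ with $K\in\AEx(\bigcap_{i}C_{i})$. Then
$\Sigma^{n}K\in\AEx(X)$.
\end{lem}

\begin{proof}
Let $Q=[-1,1]^{n}$, and let $[h,u]\colon A\to\partial Q*K$ be a map of a closed
set. By hypothesis there is a map $g\colon X\to Q$ such that $g_{i}=-1$ on
$\{h_{i}\leq-\frac12\}$, $g_{i}=1$ on $\{h_{i}\geq\frac12\}$, and
$K\in\AEx(C)$ for $C=g^{-1}(0)$. Extend $u|\{|h|\leq\frac12\}$ over
$\{|h|\leq\frac12\}\cup C$, and then to a map $v$ on an open neighbourhood $W$
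of this set. Take $\rho\colon X\to I$ equal to $1$ on $C$ and to $0$ outside
$W$, and put $\tilde g=g/\max(|g|,\rho)$.

Since $|\tilde g|=1$ outside $W$, the pair $[\tilde g,v]$ is a map on $X$. Its
restriction to $A$ is $[\tilde g,u]$, because $\tilde g=g\in\partial Q$ wherever
$|h|\geq\frac12$. Moreover $h_{i}(x)=\pm1$ implies $\tilde g_{i}(x)=h_{i}(x)$.
Hence $[(1-s)h+s\tilde g,u]$ is a well defined homotopy from $[h,u]$ to that
restriction, and $[h,u]$ extends over $X$.
\end{proof}

In particular, $K\in\AEx(X)$ implies $\Sigma K\in\AEx(X)$. So $\dim_{L}X\leq n$
is equivalent to $\Sigma^{n}L\in\AEx(X)$.

\begin{thm}[{\cite[Theorem 4.1]{chi}}]\label{T:partition}
For $n\geq1$, we have $\dim_{L}X\leq n$ if and only if any $n$ pairs
$(A_{i},B_{i})$ of disjoint closed subsets of $X$ admit partitions $C_{i}$ with
$L\in\AEx(\bigcap_{i}C_{i})$.
\end{thm}

\begin{proof}
Sufficiency is Lemma \ref{L:extend}. For necessity we choose the $C_{i}$ in
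turn. Suppose that $Y=X\cap C_{1}\cap\dots\cap C_{i-1}$ satisfies
$\Sigma^{n-i+1}L\in\AEx(Y)$. Lemma \ref{L:cut} gives a map $g\colon Y\to[-1,1]$,
equal to $-1$ on $A_{i}\cap Y$ and to $1$ on $B_{i}\cap Y$, with
$\Sigma^{n-i}L\in\AEx(g^{-1}(0))$. By Tietze's theorem extend $g$ over $X$ so
that it equals $-1$ on $A_{i}$ and $1$ on $B_{i}$. Let $C_{i}$ be the zero set
of the extension. Then $\Sigma^{n-i}L\in\AEx(Y\cap C_{i})$.
\end{proof}

We recall the definitions from \cite{chi}. The inequality $\Ind X\leq0$ means
$L\in\AEx(X)$. For $n\geq1$, the inequality $\Ind X\leq n$ means that every
closed set has arbitrarily small open neighbourhoods $U$ with
$\Ind\Bd U\leq n-1$. Using points instead of closed sets defines $\ind$.

\begin{thm}[{\cite[Theorem 3.13]{chi}}]\label{T:coincide}
$\dim_{L}X=\ind X=\Ind X$.
\end{thm}

\begin{proof}
We follow the classical pattern and show by induction on $n$ that
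\[ \Sigma^{n}L\in\AEx(X)\ \Rightarrow\ \Ind X\leq n\ \Rightarrow\
   \ind X\leq n\ \Rightarrow\ \Sigma^{n}L\in\AEx(X). \]
For $n=0$ this is the definition. Let $n\geq1$ and $K=\Sigma^{n-1}L$. Given the
inductive hypothesis, the first implication follows from Lemma \ref{L:cut}, and
the second is clear.

For the third, let $A$ and $B$ be disjoint closed sets. By the inductive
hypothesis, $X$ is covered by open sets $O_{1},O_{2},\dots$ such that
$K\in\AEx(\Bd O_{i})$ and no $\Cl O_{i}$ meets both $A$ and $B$. Color $i$ red
if $\Cl O_{i}$ meets $A$, and blue otherwise. Remove from $O_{i}$ the sets
$\Cl O_{j}$ with $j<i$ of the opposite color. Let $U$ and $V$ be the unions of
the resulting red and blue sets. They are disjoint open neighbourhoods of $A$
and $B$. The partition $C=X\setminus(U\cup V)$ is covered by the sets
$F_{j}=C\cap\Bd O_{j}$: if $x\in C$ and $i$ is least with $x\in O_{i}$, then
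$x\in\Cl O_{j}\setminus O_{j}$ for some $j<i$.

Given a map from a closed set $Z_{0}\subseteq C$ to $K$, extend it, for
$j=1,2,\dots$, over $Z_{j-1}\cup F_{j}$ and then over a closed neighbourhood
$Z_{j}$ of this set in $C$. The interiors of the $Z_{j}$ in $C$ cover $C$, so
the resulting extension is continuous. Thus $K\in\AEx(C)$, and
Lemma \ref{L:extend} with one pair gives $\Sigma K\in\AEx(X)$.
\end{proof}

\end{document}
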